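\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introthm}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Esc}{\operatorname{Esc}}
\newcommand{\id}{\mathrm{id}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[A greedy proof of the uniform CFW theorem]{A greedy proof of the
uniform Connes--Feldman--Weiss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
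\begin{abstract}
We give a short, self-contained proof of the theorem of Elliott and Niu
that a regular uniform measure relation with the relative small boundary
property is uniformly AF hyperfinite if it is amenable for each
designated measure. F\o lner sets are removed greedily, by a rule that
refers to no measure. Amenability forces the remainder to be null for
every designated measure, and Dini's theorem allows the process to be
stopped after finitely many steps. The resulting finite relations are
nested and come with their matrix charts.
\end{abstract}
\maketitle
\raggedbottom
{\small\tableofcontents}

\section{Introduction}

By the theorem of Connes, Feldman, and Weiss~\cite{CFW}, an amenable
countable measured equivalence relation is exhausted, almost everywhere,
by an increasing sequence of finite subrelations. These subrelations are
merely measurable, and they depend on the measure. Elliott and
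Niu~\cite{EN} recently proved a version in which one exhaustion serves a
whole compact family $K$ of invariant probability measures on a compact
metrizable space $X$. Its finite stages are built from \emph{regular}
sets: Borel sets whose indicators can be approximated by continuous
functions in $L^2(\mu)$, uniformly over $\mu\in K$. Their classification
of completed Cartan pairs rests on this result.

We give a new proof of their theorem~\cite[Theorem~A]{EN}. The
terminology is recalled in Section~\ref{sec:regular}.

\begin{introthm}[Elliott--Niu]
For a regular uniform measure relation $(X,R,K,D_K,\mathcal S)$ with the
relative small boundary property, these four statements are equivalent:
\begin{enumerate}
\item for each $\mu\in K$, the measured relation $(X,R,\mu)$ is amenable;
\item regular uniform Reiter amenability holds;
\item local regular finite approximation holds;
\item $R$ is strongly uniformly AF hyperfinite.
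\end{enumerate}
When they hold, $R$ is uniformly measure isomorphic to the tail relation
of a unital AF algebra, by a map that carries $K$ affinely and
homeomorphically onto a compact convex family of central measures.
\end{introthm}

The proof in~\cite{EN} goes from (i) to (iv) through (ii) and (iii). It
applies the classical theorem to each measure and obtains uniform Reiter
kernels by a minimax argument. It rounds these kernels to finite
relations using random priorities, and removes the randomness by window
colorings and conditional expectations. It then repairs the finite
relations to make them nested, and constructs regular transversals.

We go from (i) to (iv) directly and use none of these steps. Small
boundaries provide a countable list of regular towers in which every
finite subset of an orbit occurs as a column. We run through the list,
visiting each tower infinitely often, and remove every column that has
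small boundary \emph{relative to the set not yet removed}. What survives
forever contains no relative F\o lner set, so it is null for every
amenable invariant measure. What survives $n$ steps is a regular set, so
its measure is a continuous function on $K$. By Dini's theorem, some
finite stage leaves a remainder that is small for all of $K$ at once.
The removed towers are already matrix charts. They are nested over a
given finite relation because we remove only unions of its classes.
This argument occupies Section~\ref{sec:greedy}. It does not assume the
classical theorem or any result of~\cite{EN}.

The ingredients have precedents. For one measure, exhaustion by relative
F\o lner sets goes back to~\cite{CFW}; see also
Kaimanovich~\cite{Kai}, Elek~\cite{Elek}, and the short proof by
Marks~\cite{Marks}. Lemma~\ref{lem:Folner} is the usual level-set
argument of Namioka~\cite{Nam}. Running through countably many disjoint
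families of finite sets, with repetitions if needed, is a standard
device of Borel combinatorics~\cite{KM,MT}. Elliott and Niu themselves
follow a greedy process with Dini's theorem in two matching
arguments~\cite[Sections~8.4 and~12.1]{EN}. Our contribution is the
observation that the F\o lner exhaustion can be carried out in this way,
among regular sets and before any measure is chosen, and that it then
yields the whole of Theorem~A.

Section~\ref{sec:regular} contains the definitions and the elementary
properties of regular sets and towers. Theorem~A is deduced from the
greedy construction in Section~\ref{sec:theorem}, and
Section~\ref{sec:remarks} discusses its scope and related work.

\section{Regular sets and towers}\label{sec:regular}

\subsection{Uniform measure relations}

The definitions in this subsection and the next are those
of~\cite[Sections~3, 4, and~9]{EN}. Fix a compact metric space $X$, a
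countable Borel equivalence relation $R$ on $X$, and a nonempty weak*
compact convex set $K$ of $R$-invariant Borel probability measures. Write
\[
 c_K(A)=\sup_{\mu\in K}\mu(A),\qquad
 \norm{f}_{2,K}=\sup_{\mu\in K}\Bigl(\int|f|^2\,d\mu\Bigr)^{1/2},
\]
and call a Borel set $A$ \emph{$K$-null} if $c_K(A)=0$. The algebra $D_K$
consists of the bounded Borel functions that are
$\norm{\cdot}_{2,K}$-limits of bounded sequences in $\mathrm C(X)$, taken
modulo $K$-null sets, with the essential supremum norm $\norm{\cdot}$.
A Borel set $A$ is \emph{regular} if $1_A\in D_K$. The \emph{relative
small boundary property} (relative SBP) says that the open sets with
$K$-null boundary form a basis of $X$.

For partial maps $s,t$, let $\{s=t\}$ be the set where both are defined
and agree, and put $s^{-1}A=\{x\in\dom s:sx\in A\}$.

\begin{defn}\label{defn:atlas}
The tuple $(X,R,K,D_K,\mathcal S)$ is a \emph{regular uniform measure
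relation} if $\mathcal S$ is a countable set of Borel partial bijections,
called \emph{charts}, with the following properties on some invariant
$K$-conull Borel set $X_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Inverses and composites of charts are charts, as are the identity
and the empty map, and the union of the graphs of the charts is $R$.
\item The sets $\dom s$, $\ran s$, and $\{s=t\}$ are regular for all
$s,t\in\mathcal S$.
\item For $s\in\mathcal S$, composition with $s$ is an isomorphism from
$1_{\ran s}D_K$ onto $1_{\dom s}D_K$.
\end{enumerate}
A Borel partial bijection $\varphi$ with graph in $R$ is
\emph{admissible} if $\dom\varphi$, $\ran\varphi$, and all the sets
$\{\varphi=s\}$, $s\in\mathcal S$, are regular.
\end{defn}

From now on we fix such a relation and restrict all sets and maps to
$X_0$. The saturation $\bigcup_{s\in\mathcal S}s^{-1}N$ of a null Borel
set $N$ is again null and Borel, so conull sets can always be taken
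invariant. Splitting $R$ into countably many disjoint pieces of charts
and using invariance gives the mass transport identity
\begin{equation}\label{eq:transport}
 \int\sum_{x\in[z]_R}h(x,z)\,d\mu(z)=\int\sum_{z\in[x]_R}h(x,z)\,d\mu(x)
\end{equation}
for $\mu\in K$ and Borel $h:R\to[0,\infty]$.

\subsection{The four conditions}

A \emph{kernel} $m$ assigns to each $x$ a probability measure $m^x$ on
$[x]_R$, with $m^x(z)$ Borel in $(x,z)$. We use amenability in its
standard Reiter form (see~\cite{Kai,KM}): $(X,R,\mu)$ is \emph{amenable}
if there are kernels $m_n$ such that
\begin{equation}\label{eq:Reiter}
 \norm{m_n^x-m_n^y}_1\longrightarrow0
\end{equation}
for all $R$-equivalent $x,y$ in an invariant $\mu$-conull Borel set.
For a subrelation $S\subseteq R$ and a partial map $\varphi$, the
\emph{escape set} is
\[
 \Esc(\varphi,S)=\{x\in\dom\varphi:(x,\varphi x)\notin S\}.
\]
The next three definitions are read modulo an invariant $K$-null set.

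\begin{defn}\label{defn:Reiter}
\emph{Regular uniform Reiter amenability} asks for kernels $m_n$ with
\[
 \sup_{\mu\in K}\int_{\dom s}\norm{m_n^{sx}-m_n^x}_1\,d\mu(x)
 \longrightarrow0\qquad(s\in\mathcal S),
\]
each of which is a finite sum $\sum_jf_j(x)\delta_{\varphi_jx}$, where
$\varphi_j$ is admissible and $0\leq f_j\in1_{\dom\varphi_j}D_K$.
\end{defn}

\begin{defn}\label{defn:RF}
\emph{Local regular finite approximation} asks that, for each finite set
$\mathcal F$ of admissible maps and each $\eps>0$, some subequivalence
relation $S\subseteq R$, generated by finitely many admissible maps and
with classes of bounded size, satisfy
$\sup_{\mu\in K}\sum_{\varphi\in\mathcal F}\mu(\Esc(\varphi,S))<\eps$.
\end{defn}

\begin{defn}\label{defn:AF}
A \emph{matrix chart system} is a finite partition of the space into
regular \emph{levels} $Y_{a,i}$, $1\leq i\leq k_a$, together with
admissible bijections $s_{a,i}:Y_{a,1}\to Y_{a,i}$, where
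$s_{a,1}=\id$. Its \emph{matrix maps} are the maps $s_{a,j}s_{a,i}^{-1}$.
The union of their graphs is its \emph{relation}, and the span of the
functions $1_{Y_{a,i}}$ is its \emph{diagonal}. A second system
\emph{refines} the first if each old level is a union of new levels and
each old matrix map is a disjoint union of new matrix maps.

The relation $R$ is \emph{strongly uniformly AF hyperfinite} if there is
a refining sequence of such systems, with relations $R_n$ and diagonals
$E_n$, such that:
\begin{enumerate}[label=\textup{(AF\arabic*)}]
\item $R=\bigcup_nR_n$ on an invariant $K$-conull Borel set;
\item $c_K(\Esc(\varphi,R_n))\to0$ for each admissible $\varphi$ with
$K$-conull domain and range;
\item each $f\in D_K$ is the $\norm{\cdot}_{2,K}$-limit of functions
$f_n\in E_n$ with $\norm{f_n}\leq\norm f$.
\end{enumerate}
\end{defn}

\subsection{Regular sets, towers, and castles}

\begin{lem}\label{lem:regular}
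\leavevmode
\begin{enumerate}
\item The regular sets form a Boolean algebra, closed under images and
preimages by charts. The restriction of a chart to a regular set is
admissible.
\item If $A$ is regular, then $\mu\mapsto\mu(A)$ is continuous on $K$.
If regular sets $A_n$ decrease to a $K$-null set, then $c_K(A_n)\to0$.
\item Under relative SBP, $X$ has a countable basis of regular open sets.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Definition~\ref{defn:atlas}, because $D_K$ is a
unital algebra. If $f_n\in\mathrm C(X)$ and
$\norm{f_n-1_A}_{2,K}\to0$, then $\int f_n\,d\mu\to\mu(A)$ uniformly on
$K$. This gives continuity in (ii), and Dini's theorem gives the rest.

For (iii), let $U\neq\varnothing,X$ be open with $K$-null boundary. The
continuous functions
\[
 f_n(x)=\min\{1,n\,d(x,X\setminus U)\},\qquad
 g_n(x)=\max\{0,1-n\,d(x,U)\}
\]
satisfy $0\leq f_n\leq1_U\leq g_n\leq1$ and
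$g_n-f_n\downarrow1_{\partial U}$. By Dini's theorem,
$\int(g_n-f_n)\,d\mu\to0$ uniformly on $K$, so $U$ is regular. Every
basis of $X$ contains a countable basis.
\end{proof}

A \emph{tower} $\tau=(V;t_1,\ldots,t_k)$ consists of a regular
\emph{base} $V$ and charts $t_1=\id,t_2,\ldots,t_k$ defined on $V$, whose
\emph{levels} $t_iV$ are pairwise disjoint. Its \emph{columns} are the
pairwise disjoint sets $\tau(x)=\{t_1x,\ldots,t_kx\}$, $x\in V$.
A \emph{castle} is a finite family of towers whose levels partition
$X_0$. By Lemma~\ref{lem:regular}(i), a castle is a matrix chart system.
The classes of its relation are its columns, and each of its matrix maps
has the form $u|_P$, with $u$ a chart and $P$ a level.

By a \emph{test} on $\tau$ we mean a condition on $x\in V$ of the form
\begin{equation}\label{eq:tests}
 ut_ix\in P\qquad\text{or}\qquad ut_ix=t_jx,
\end{equation}
where $u$ is a chart and $P$ is regular; it fails if $ut_ix$ is
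undefined. A test holds on the regular set $V\cap(ut_i)^{-1}P$ or
$V\cap\{ut_i=t_j\}$. Hence \emph{any condition decided by finitely many
tests defines a regular subset of $V$}.

\begin{lem}\label{lem:towers}
Under relative SBP, there is a countable family of towers such that every
nonempty finite subset of an $R$-class is a column of one of them.
\end{lem}

\begin{proof}
Fix a countable basis of regular open sets. For charts
$t_1=\id,t_2,\ldots,t_k$ and pairwise disjoint basic sets
$U_1,\ldots,U_k$, take the tower with these charts and base
$\bigcap_it_i^{-1}U_i$. Given distinct equivalent points
$x_1,\ldots,x_k$, we can choose $t_ix_1=x_i$ and $U_i\ni x_i$.
\end{proof}

\begin{lem}\label{lem:refine}
Assume relative SBP. Let $\mathcal C,\mathcal C'$ be castles with
relations $S\subseteq S'$, and let $\delta>0$. After cutting the bases of
$\mathcal C'$ into finitely many regular pieces, which leaves $S'$
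unchanged, $\mathcal C'$ refines $\mathcal C$ and has levels of diameter
less than $\delta$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many regular sets of diameter less than $\delta$.
Cut each base of $\mathcal C'$ according to the outcomes of the tests
$t_ix\in P$, for $P$ a member of the cover or a level of $\mathcal C$,
and $ut_ix=t_jx$, for $u|_P$ a matrix map of $\mathcal C$. Each new level
then lies in a member of the cover and in a level of $\mathcal C$.
Suppose that a new level $t_iV$ lies in the domain of an old matrix map
$u|_P$. For $x\in V$, the inclusion $S\subseteq S'$ gives $ut_ix=t_jx$
for some $j$, and $j$ does not depend on $x$. So $u=t_jt_i^{-1}$ on
$t_iV$.
\end{proof}

\section{Greedy removal of F\o lner sets}\label{sec:greedy}

In this section we fix a castle $\mathcal C$ with relation $S$, a finite
set of charts $F=F^{-1}$, and $\eps>0$. For $T\subseteq W\subseteq X_0$,
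the \emph{boundary of $T$ relative to $W$} is
\[
 \partial_WT=\{(s,x)\in F\times T:x\in\dom s,\ sx\in W\setminus T\}.
\]
A \emph{tile of $W$} is a nonempty finite $S$-invariant set
$T\subseteq W$, contained in one $R$-class, with
$|\partial_WT|\leq\eps|T|$. This notion involves no measure.

\begin{lem}\label{lem:Folner}
Let $\mu\in K$, and suppose that $(X,R,\mu)$ is amenable. Then every
$S$-invariant Borel set $W$ with $\mu(W)>0$ has a tile.
\end{lem}

\begin{proof}
Let $b(x)$ be the base point of the column of $\mathcal C$ containing
$x$. If the kernels $m_n$ satisfy \eqref{eq:Reiter}, so do the kernels
$x\mapsto m_n^{b(x)}$, and these are constant on $S$-classes. By
dominated convergence, one of them, say $m$, satisfies
\[
 \sum_{s\in F}\int_{\dom s}\norm{m^x-m^{sx}}_1\,d\mu(x)<\eps\mu(W).
\]
For $z\in X_0$ and $0<r<1$, consider the $S$-invariant set
\[
 T_{z,r}=\{x\in W\cap[z]_R:m^x(z)>r\}.
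\]
By \eqref{eq:transport},
\[
 \int\!\!\int_0^1|T_{z,r}|\,dr\,d\mu(z)
 =\int\sum_{x\in W\cap[z]_R}m^x(z)\,d\mu(z)=\mu(W).
\]
In particular, almost every $T_{z,r}$ is finite. If
$(s,x)\in\partial_WT_{z,r}$, then $m^{sx}(z)\leq r<m^x(z)$. Hence, by
\eqref{eq:transport} again,
\[
 \int\!\!\int_0^1|\partial_WT_{z,r}|\,dr\,d\mu(z)
 \leq\sum_{s\in F}\int_{\dom s}\norm{m^x-m^{sx}}_1\,d\mu(x)
 <\eps\mu(W).
\]
So $|\partial_WT_{z,r}|<\eps|T_{z,r}|<\infty$ for some $(z,r)$, and this
$T_{z,r}$ is a tile of $W$.
\end{proof}

\begin{prop}\label{prop:greedy}
Assume relative SBP, and that $(X,R,\mu)$ is amenable for every
$\mu\in K$. Then there is a castle $\mathcal C'$ whose relation $S'$
contains $S$ and satisfies
\[
 c_K(\Esc(s,S'))\leq3\eps\qquad(s\in F).
\]
\end{prop}

\begin{proof}
List the towers of Lemma~\ref{lem:towers} as $\tau_1,\tau_2,\ldots$, with
each tower repeated infinitely often. Starting from $W_0=X_0$, put
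\begin{align*}
 V_n&=\{x\text{ in the base of }\tau_n:
           \tau_n(x)\text{ is a tile of }W_{n-1}\},\\
 W_n&=W_{n-1}\setminus\bigcup_{x\in V_n}\tau_n(x).
\end{align*}
The sets $W_n$ are $S$-invariant, since tiles are. They are also regular.
Indeed, if $W_{n-1}$ is regular, then finitely many tests
\eqref{eq:tests} decide whether $\tau_n(x)$ is a tile of $W_{n-1}$. The
tests with $u\in F\cup\{\id\}$ and $P=W_{n-1}$ decide whether the column
lies in $W_{n-1}$ and determine the size of its boundary. The tests
$t_ix\in P$ and $ut_ix=t_jx$, for the matrix maps $u|_P$ of $\mathcal C$,
decide whether it is $S$-invariant. Thus $V_n$ is regular, and so is
$W_n$.

\emph{The remainder is uniformly small.}
Suppose that $W=\bigcap_nW_n$ has a tile $T$. There are only finitely
many points $sx$ with $s\in F$ and $x\in T$, so
$\partial_{W_{n-1}}T=\partial_WT$ for all large $n$. Thus $T$ is a tile
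of $W_{n-1}$ for all large $n$. But $T$ is a column of $\tau_n$ for
infinitely many $n$, so it is removed at some step, contradicting
$T\subseteq W$. Hence $W$ has no tile, and Lemma~\ref{lem:Folner} gives
$\mu(W)=0$ for every $\mu\in K$. By Lemma~\ref{lem:regular}(ii), there is
$N$ with $c_K(W_N)\leq\eps$.

Let $\mathcal C'$ consist of the towers $\tau_n$ restricted to the bases
$V_n$, for $n\leq N$, and the towers of $\mathcal C$ with their bases
intersected with $W_N$. This is a castle because $W_N$ is $S$-invariant.
All its columns are $S$-invariant, so its relation $S'$ contains $S$.

\emph{The escape sets are uniformly small.}
For $s\in F$, let $Z_s$ be the set of points $x$ that lie in a tile $T$
removed at a step $n\leq N$ and satisfy $(s,x)\in\partial_{W_{n-1}}T$.
If $\tau_n$ has $k_n$ levels, invariance gives, for every $\mu\in K$,
\[
 \sum_{s\in F}\mu(Z_s)
 =\sum_{n\leq N}\int_{V_n}|\partial_{W_{n-1}}\tau_n(x)|\,d\mu(x)
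 \leq\eps\sum_{n\leq N}k_n\mu(V_n)\leq\eps.
\]
Now let $x\in\Esc(s,S')\setminus W_N$, and let $n\leq N$ be the first
step at which $x$ or $sx$ is removed. Both points lie in $W_{n-1}$, and
a tile removed at step $n$ contains one of them but not the other. So
$x\in Z_s$ or $sx\in Z_{s^{-1}}$. Therefore
\[
 \Esc(s,S')\subseteq W_N\cup Z_s\cup s^{-1}Z_{s^{-1}},
\]
and each of these three sets has $\mu$-measure at most $\eps$.
\end{proof}

\section{The uniform theorem and its AF model}\label{sec:theorem}

\subsection{Equivalence of the four conditions}

\begin{proof}[Proof of the equivalences in Theorem~A]
Assume (i), and enumerate the charts as $s_1,s_2,\ldots$. Let
$\mathcal C_0$ be the castle with the single tower $(X_0;\id)$. Applying
Proposition~\ref{prop:greedy} and Lemma~\ref{lem:refine} alternately, we
obtain a refining sequence of castles $\mathcal C_n$, with relations
$R_n$ and diagonals $E_n$, such that for $n\geq1$ the levels of
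$\mathcal C_n$ have diameter less than $1/n$ and
\[
 c_K(\Esc(s_j,R_n))\leq1/n\qquad(j\leq n).
\]
The set $\bigcup_j\bigcap_n\Esc(s_j,R_n)$ is $K$-null. On the complement
$X_1$ of its saturation we have $R=\bigcup_nR_n$, which is (AF1).

Let $\varphi$ be any admissible map. The set $\Esc(\varphi,R_n)$ is
obtained from $\dom\varphi$ by deleting the regular sets
$P\cap\{\varphi=u\}$, for the finitely many matrix maps $u|_P$ of
$\mathcal C_n$. These escape sets are therefore regular, and they
decrease to a $K$-null set by (AF1). Lemma~\ref{lem:regular}(ii) gives
\begin{equation}\label{eq:escape}
 c_K(\Esc(\varphi,R_n))\longrightarrow0.
\end{equation}
This proves (AF2). It also proves (iii), since $R_n$ has classes of
bounded size and is generated by its matrix maps.

Let $f\in D_K$ and $\eta>0$, and choose $g\in\mathrm C(X)$ with
$\norm{f-g}_{2,K}<\eta$. By uniform continuity, for all large $n$ some
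$g_n\in E_n$ is uniformly within $\eta$ of $g$ on $X_0$. The radial
retraction $\rho$ of $\mathbb C$ onto the closed disk of radius $\norm f$
is $1$-Lipschitz, and $\rho\circ f=f$ in $D_K$. So $\rho\circ g_n\in E_n$
has norm at most $\norm f$ and $\norm{f-\rho\circ g_n}_{2,K}<2\eta$. This
proves (AF3), and hence (iv).

For a finite Borel subrelation $S\subseteq R$, let $m_S^x$ be the uniform
probability measure on $[x]_S$. Then
\begin{equation}\label{eq:uniform-kernel}
 \norm{m_S^{sx}-m_S^x}_1=2\cdot1_{\Esc(s,S)}(x)\qquad(x\in\dom s).
\end{equation}
The kernel $m_{R_n}$ has the form required in
Definition~\ref{defn:Reiter}: it is the sum of the terms
$k^{-1}1_P(x)\delta_{ux}$ over the matrix maps $u|_P$ of $\mathcal C_n$,
where $k$ is the number of levels of the tower containing $P$. Thus
\eqref{eq:escape} and \eqref{eq:uniform-kernel} give (ii).

Conversely, fix $\mu\in K$. Each of (ii), (iii), and (iv) provides
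kernels $m_n$ with
\[
 \int_{\dom s}\norm{m_n^{sx}-m_n^x}_1\,d\mu(x)\longrightarrow0
 \qquad(s\in\mathcal S).
\]
For (ii) this is immediate. For (iii) and (iv), apply
\eqref{eq:uniform-kernel} to finite subrelations $S_n$ with
$\mu(\Esc(s,S_n))\to0$ for every chart $s$; these are supplied by
Definition~\ref{defn:RF} and by (AF1), respectively. Along a subsequence
the integrands tend to zero almost everywhere, for all of the countably
many charts. Removing the saturation of the exceptional set gives
\eqref{eq:Reiter}. So each of the three conditions implies (i).
\end{proof}

\subsection{The designated measures in the AF model}

A \emph{uniform measure isomorphism}~\cite[Section~3]{EN} between two
regular uniform measure relations, with measure families $K$ and $L$, is
a Borel isomorphism $\theta$ of the relations restricted to invariant
$K$-conull and $L$-conull Borel sets, with three further properties. The
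map $\theta_*$ is an affine homeomorphism from $K$ onto $L$; composition
with $\theta$ takes $D_L$ onto $D_K$; and the charts on each side
correspond to admissible maps on the other.

\begin{proof}[Proof of the last assertion of Theorem~A]
Restrict the castles $\mathcal C_n$ constructed above to $X_1$, and
discard the empty towers. Regard the matrix maps of $\mathcal C_n$ as
matrix units of a finite-dimensional algebra $B_n$, with one summand for
each tower. Refinement gives unital embeddings $B_n\subseteq B_{n+1}$
taking matrix units to sums of matrix units. Let $B$ be the limit AF
algebra. Its path space $Y$ is the space of decreasing sequences
$(P_n)$, where $P_n$ is a level of $\mathcal C_n$. A matrix map
$u:P\to P'$ of $\mathcal C_n$ determines the prefix substitution $\hat u$,
defined on the cylinder $\{P_n=P\}$, which replaces $P_m$ by $uP_m$ for
all $m\geq n$. The tail relation is the union of the graphs of these
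substitutions. Together with the empty map, they are its charts.

Let $\theta(x)$ be the sequence of levels containing $x\in X_1$. The map
$\theta$ is Borel, and it is injective because the diameters of the
levels tend to zero. By the Lusin--Souslin theorem it is a Borel
isomorphism onto a Borel set. For each matrix map $u$ we have
$\theta^{-1}(\dom\hat u)=\dom u$ and $\theta u=\hat u\theta$. Since
$R=\bigcup_nR_n$ on $X_1$, it follows that $\theta$ maps each $R$-class
onto a tail class. It also follows that each $\theta_*\mu$, $\mu\in K$,
is invariant under the substitutions. So it is a central measure, that
is, it defines a trace on $B$.

The map $\theta_*$ is affine and injective on $K$. It is continuous by
Lemma~\ref{lem:regular}(ii), since cylinders pull back to levels. It is
therefore a homeomorphism onto a compact convex family $L$. Composition
with $\theta$ is isometric from $\norm{\cdot}_{2,L}$ to
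$\norm{\cdot}_{2,K}$, and it takes the locally constant functions on $Y$
onto $\bigcup_nE_n$. Taking bounded limits and using (AF3), we see that
it takes $D_L$ onto $D_K$. Finally, each $\hat u$ corresponds to the
admissible map $u$. For a chart $s\in\mathcal S$, the domain and range of
$\theta s\theta^{-1}$, and its coincidence set with any $\hat u$, are the
images of the regular sets $\dom s$, $\ran s$, and $\{s=u\}$. Hence
$\theta s\theta^{-1}$ is admissible.
\end{proof}

\section{Further remarks and related work}\label{sec:remarks}

In the construction of the castles, amenability enters only through
Lemma~\ref{lem:Folner}, compactness of $K$ only through Dini's theorem,
and relative SBP only through Lemma~\ref{lem:regular}(iii). Convexity of
$K$, on which the minimax step of~\cite{EN} depends, is not used in the
proof of the equivalences. Finite classes are allowed throughout, and $K$
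need not contain all invariant measures. For $K=\{\mu\}$, every Borel set
is regular and relative SBP is automatic, so the argument includes a
proof of the measure-preserving case of~\cite{CFW}.

The longer route in~\cite{EN} has by-products that lie outside Theorem~A
and that we do not recover. It shows that (i) and (ii) are equivalent
without relative SBP, and it bounds the class sizes of a finite
approximation by the support size of a given Reiter kernel. Our stopping
time $N$ comes from compactness and carries no such bound. We have also
not treated the quasi-invariant families of~\cite[Section~14]{EN}.

Finite approximations that are good for all invariant measures at once
were known earlier under other hypotheses. Kerr and Szab\'o~\cite{KS}
obtained them by Ornstein--Weiss tiling for free actions of amenable
groups with small boundaries. Elek and Tim\'ar obtained them for
uniformly Borel amenable F\o lner graphs~\cite{ET} and for minimal
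principal topologically amenable Cantor groupoids~\cite{ETD}, using
randomized packings and local replacement. Lu~\cite[Theorem~5.4]{Lu}
passed from the latter to minimal principal topologically amenable
\'etale groupoids with small boundaries, through a zero-dimensional
extension. These results all start from a form of amenability that is
already uniform over the space. Proposition~\ref{prop:greedy} needs
amenability only one measure at a time, because the set whose nullity is
in question is constructed first.

\end{document}
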